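\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Zeros of weakly holomorphic modular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_{k,n}=q^{-n}+\cdots$ run over the canonical basis of weight $k$ modular forms with poles only at $\infty$, for a congruence group of any genus. We show that the $D$ zeros of $f_{k,n}$ follow an explicit measure carried by finitely many arcs, with an error $O(\log D)$ that is uniform in both $k$ and $n$. We deduce that for each $\Gamma_0(N)$, only finitely many inequivalent algebraic numbers are zeros of any basis element of any weight.
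\end{abstract}

\maketitle

\section{Introduction}

The valence formula gives the number of zeros of a modular form, but it says nothing about their position. Two very different patterns are known. F.K.C. Rankin and Swinnerton-Dyer~\cite{RSD} showed that the zeros of the Eisenstein series $E_k$ in the standard fundamental domain lie on the unit circle, and R.A. Rankin~\cite{Ra} extended their method to Poincar\'e series. The zeros of Hecke cusp forms, on the other hand, become equidistributed, by work of Rudnick~\cite{Ru1} and of Holowinsky and Soundararajan~\cite{HS}.

A third natural family is the canonical basis, whose elements $f_{k,n}$ have weight $k$ and a Fourier expansion consisting of $q^{-n}$ followed by a long gap. In level one, Asai, Kaneko, and Ninomiya~\cite{AKN} proved that the zeros lie on the unit circle when $k=0$. Duke and Jenkins~\cite{DJ} proved this in every weight, provided that $n$ exceeds a linear function of $|k|$, and observed that it can fail otherwise.

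In higher level, Garthwaite and Jenkins~\cite{GJ} showed that a majority of the zeros lie on the lower boundary of a fundamental domain for $\Gamma_0(2)$ or $\Gamma_0(3)$, again when $n$ is large compared with $|k|$. They left open the levels $5$, $7$, and $13$. There are related theorems for level $4$ by Haddock and Jenkins~\cite{HJ} and by Folsom and Jenkins~\cite{FJ}, and for some genus zero groups with one cusp by Choi and Im~\cite{CI} and by Toomey~\cite{To}. These arguments rest on estimates made separately for each group, and they do not locate the zeros that they miss.

Outside the range of Duke and Jenkins, attention has centered on level one. Raveh~\cite{Rav} enlarged the range in which all zeros lie on the circle, while Rudnick~\cite{Ru2} showed that the zeros move toward the cusp when their number $D$ is fixed and the weight grows. Chiriac and Jorza~\cite{CJ} enlarged the first range further. They also found a rescaled Szeg\H{o} curve when $D$ grows more slowly than $\log|k|/\log\log|k|$, and proposed a conjectural limit curve for the intermediate range. For Poincar\'e series with index proportional to the weight, the corresponding problem was studied by Kimmel~\cite{Ki}.

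The position of the zeros has arithmetic consequences. Kohnen~\cite{Ko} used the theorem of~\cite{RSD} to prove that the non-elliptic zeros of $E_k$ are transcendental, and Gun and Saha~\cite{GS} treated other forms whose zeros lie on known arcs. The canonical basis does have non-elliptic algebraic zeros; those of level one with $D\le25$ are determined in~\cite{CJ}.

In this paper, we find the distribution of the zeros of the canonical basis for every congruence group, with no restriction on the genus, the weight, or the index. The zeros gather along explicit curves that depend only on the ratio of $k$ to $n$. Away from these curves and the cusps there are only boundedly many zeros, and it follows that in each level the whole family has only finitely many inequivalent algebraic zeros. We also show that the theorem of Duke and Jenkins has an asymptotic analogue exactly when the group has one cusp.

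Several of our tools are classical. As in~\cite{DJ, GJ}, the main terms are residues collected by moving a contour. The best contour is the analogue of the curve found by Szeg\H{o}~\cite{Sz} for partial sums of the exponential series, and the description of the zeros by a potential follows the theory of Faber polynomials of Ullman~\cite{Ul} and of Kuijlaars and Saff~\cite{KS}. The main difficulty is to bound the remaining integral from \emph{below}, uniformly, without knowing where its saddle points are.

\section{Definitions and statement of results}\label{defs}

Let $\Gamma\subset\SL_2(\R)$ be a Fuchsian group of finite covolume in which the stabilizer $\Gamma_\infty$ of $\infty$ is generated by $-I$ and $z\mapsto z+1$. Write $z=x+iy$ and $q=q(z)=e^{2\pi iz}$. The letter $\gamma$ runs over $\Gamma_\infty\backslash\Gamma$, and $(c,d)$ is its bottom row. Let $Y=\Gamma\backslash\HH$, let $X$ be its compactification, and let $4\pi V$ be its hyperbolic area. For a nonzero meromorphic modular form $f$ of even weight $k$, the valence formula reads
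\[\sum_{P\in X}v_P(f)=Vk.\]
Here $v_P(f)$ is the order of $f$ at $P$, divided by the order of $P$ if $P$ is elliptic.

Let $M_k^\sharp$ be the space of modular forms of even weight $k$ that are holomorphic on $X\setminus\{\infty\}$ and meromorphic at $\infty$. Let $I_k$ be the set of $n$ for which it contains a form with leading term $q^{-n}$. For $n\in I_k$ there is a unique form
\[f_{k,n}=q^{-n}+\sum_{m>-n,\ -m\notin I_k}a_k(n,m)q^m\in M_k^\sharp.\]
These forms make up the canonical basis (see~\cite{GJM}), which for $\Gamma_0(2)$ and $\Gamma_0(3)$ is the basis of~\cite{GJ}. Put
\[D=n+Vk,\qquad \kappa=\frac kD,\qquad \nu=\frac nD=1-V\kappa.\]
Thus $D$ is the weighted number of zeros of $f_{k,n}$ on $X\setminus\{\infty\}$. We always assume $D\ge2$.

Until the end of Section~\ref{ext} we make the following assumption.
\begin{itemize}
\item[(H)] There is a modular form $\Delta_\Gamma=q^{Vh}+\cdots$ of some even weight $h>0$ with no zeros or poles on $X\setminus\{\infty\}$.
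\end{itemize}
This holds in genus zero. It also holds for every congruence subgroup of $\SL_2(\Z)$, after adjoining $-I$ and rescaling $z$. Indeed, cuspidal divisors of degree zero are torsion by the Manin--Drinfeld theorem~\cite{Dr}, so we may multiply a power of the discriminant by a modular unit. Define
\[\Phi=\Delta_\Gamma^{1/h}=q^V\Phi_0(q),\qquad \Phi_0(0)=1.\]
Then $\Phi_0$ has no zeros in the unit disc, and $L(z)=\log(y^{1/2}|\Phi(z)|)$ is invariant under $\Gamma$. For $\Gamma_0(N)$ we have, in terms of the M\"obius and Euler functions,
\[\Phi(z)=\prod_{m\mid N}\eta(mz)^{2m\mu(N/m)/\phi(N)}.\]

The zeros of $f_{k,n}$ are governed by the function
\[w=w_\kappa(q)=q\,\Phi_0(q)^\kappa,\]
which satisfies $|w|^{-D}=|q^{-n}\Phi^{-k}|$. Let $R=R_\kappa$ be the largest radius for which the local inverse of $w$ at $0$ extends to a holomorphic map from $\{|w|<R\}$ into the unit disc. Schwarz's lemma gives $R\le1$. For $r\le R$ let $\Omega(r)$ be the image of $\{|w|<r\}$, which is the component of $\{q:|w(q)|<r\}$ containing $0$, and put $\Omega=\Omega(R)$. We write $w(z)$ for $w(q(z))$, and $z\in\Omega$ for $q(z)\in\Omega$.

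For each $\gamma$ we have the harmonic function
\begin{equation}\label{u}
u_\gamma(z)=-\log|w(\gamma z)|=2\pi\nu\im\gamma z+\frac\kappa2\log\im\gamma z-\kappa L(z),
\end{equation}
and we set
\[U_\kappa(z)=\max\bigl(\{-\log R\}\cup\{u_\gamma(z):\gamma z\in\Omega\}\bigr).\]
For $\kappa\ne0$, Lemma~\ref{contour} below shows that $\Omega$ is relatively compact in the disc. Hence $U_\kappa$ is continuous and subharmonic on $X\setminus\{\infty\}$, equals $-\log|w|$ near $\infty$, and is constant near the other cusps. Its Laplacian
\[\mu_\kappa=\frac1{2\pi}\Delta U_\kappa\]
is therefore a probability measure without atoms on $X\setminus\{\infty\}$.

The support $S_\kappa$ of $\mu_\kappa$ lies on finitely many analytic arcs, which are of two kinds. Those of the first kind lie on the image of $\partial\Omega$ and carry the measure $|d\arg w|/2\pi$. Those of the second kind lie on curves $u_\gamma=u_{\gamma'}$, whose equations are elementary by~\eqref{u}.

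For $\kappa=0$ we have $U_0=2\pi\max_\gamma\im\gamma z$. In this case $\mu_0$ is the image of the measure $dx$ on the lower boundary of the Ford fundamental domain, which is given by $|x|\le\frac12$ and $|cz+d|\ge1$ for all $\gamma$.

We can now state our main theorem.

\begin{thm}\label{main}
The following statements hold uniformly for all even $k$ and all $n\in I_k$ with $D\ge2$.
\begin{enumerate}
\item[(a)] If $\varphi$ is a smooth function on $X$ that is constant near each cusp, then
\[\sum_{P\ne\infty}v_P(f_{k,n})\varphi(P)=D\int\varphi\,d\mu_\kappa+O_{\Gamma,\varphi}(\log D).\]
\item[(b)] If $K\subset Y$ is compact and $\delta>0$, then $f_{k,n}$ has $O_{\Gamma,K,\delta}(1)$ zeros in $K$ at hyperbolic distance more than $\delta$ from $S_\kappa$.
\end{enumerate}
\end{thm}

We will see that $\mu_\kappa$ is weakly continuous in $\kappa$. So if $D\to\infty$ and $k/D\to\kappa$, the zeros become equidistributed with respect to $\mu_\kappa$. In particular, for fixed weight they accumulate on the lower boundary in every level, including $5$, $7$, and $13$. In level one $\Phi_0=\prod(1-q^m)^2$, and replacing $\Phi_0$ by its first approximation $e^{-2q}$ turns $\partial\Omega$ into the Szeg\H{o} curve of~\cite{CJ}.

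Because the bound in (b) does not grow with $k$ or $n$, it has the following consequence.

\begin{thm}\label{alg}
Fix $N\ge1$. Up to equivalence under $\Gamma_0(N)$, only finitely many algebraic numbers $z\in\HH$ are zeros of some canonical basis element $f_{k,n}$ for $\Gamma_0(N)$, as both $k$ and $n$ vary.
\end{thm}

In Section~\ref{poincare} we approximate $f_{k,n}$ by a finite sum of elementary terms. Section~\ref{lower} gives a matching lower bound, and Section~\ref{count} completes the proof of Theorem~\ref{main}. The facts about $\Omega$ used along the way are proved in Section~\ref{details}. In Section~\ref{ext} we prove Theorem~\ref{alg}, decide when the zeros stay near the lower boundary, count the zeros on that boundary in level $2$, and treat groups not satisfying (H).

\section{Poincar\'e series and integration}\label{poincare}

We will integrate over curves close to $\partial\Omega$, and we begin by recording what we need to know about them.

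\begin{lem}\label{contour}
\begin{enumerate}
\item[(a)] Let $0<r<1$. If $|\kappa|$ is small enough, then $R>r$, $\{|q|\le r^2\}\subset\Omega(r^{3/2})$, and $\Omega(r)\subset\{|q|\le r^{1/2}\}$.
\item[(b)] Let $0<\kappa_0<\kappa_1$. There are $c_0>0$, $\rho<1$, and a compact set $B_0\subset\HH$ with the following properties for $\kappa_0\le|\kappa|\le\kappa_1$. We have $R\ge c_0$ and $\Omega\subset\{|q|\le\rho\}$. For every $r\in(R,2]$ there is a path in $B_0$ from a point of $\Omega$ to a point outside $\Omega$, with $|w|<r$ throughout and $|w|\le R/2$ at both ends.
\item[(c)] Let $\epsilon>0$. If $|\kappa|$ is large enough, then $\Omega\subset\{|q|<\epsilon\}$.
\item[(d)] The radius $R_\kappa$ is continuous, and $\mu_\kappa$ is weakly continuous, in $\kappa\in\R$.
\end{enumerate}
\end{lem}

Theorem~\ref{main} is trivial for bounded $D$, so we take $D$ large. Until the last part of Section~\ref{count} we also suppose that $|\kappa|\le\kappa_1$, where $\kappa_1$ is arbitrary but fixed. Fix closed rectangles $B\subset B'\subset B''$ in $\HH$, each in the interior of the next. We distinguish two ranges.

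Choose $r<1$ with $|q|\le r^2$ on $B''$, and choose $\kappa_0$ so that Lemma~\ref{contour}(a) applies for $|\kappa|\le\kappa_0$. This is the \emph{first range}. In the \emph{second range} $\kappa_0\le|\kappa|\le\kappa_1$, we take $r=R$ instead, and we enlarge the rectangles so that $B_0$ lies in the interior of $B$.

In both ranges $r\gg1$, the set $\Omega(r/2)$ contains a fixed disc about $0$, and $\Omega(r)\subset\{|q|\le\rho\}$ for a fixed $\rho<1$. Fix $\rho<\rho_1<\rho_2<1$. Let $\gamma_1,\dots,\gamma_s$ consist of the identity $\gamma_1$ and the finitely many other cosets with $|q(\gamma z)|\le\rho_2$ somewhere on $B''$, and write $u_j=u_{\gamma_j}$. On $B''$ we then have
\begin{equation}\label{U}
U_\kappa(z)=\max\bigl(\{-\log r\}\cup\{u_j(z):\gamma_jz\in\Omega(r)\}\bigr),
\end{equation}
and the functions $u_j$ and $U_\kappa$ are uniformly Lipschitz. In the first range, $U_\kappa\ge-\frac32\log r$ on $B''$. The letter $C$ denotes a constant independent of $k$ and $n$, which may change from line to line.

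Put
\[G=\frac{f_{k,n}}{\Phi^k},\qquad m_j(z)=\frac{(c_jz+d_j)^{-k}e^{-2\pi in\gamma_jz}}{\Phi(z)^k}.\]
Then $|G|$ is invariant under $\Gamma$, and $|m_j|=e^{Du_j}$.

\begin{prop}\label{approx}
For $z\in B''$ we have
\[G(z)=\sum_{\gamma_jz\in\Omega(r)}m_j(z)+O(D^Cr^{-D}).\]
In particular, $\log|G|\le DU_\kappa+C\log D$ on $B''$.
\end{prop}

\begin{proof}
In positive genus there is no Hauptmodul from which to build a generating function, so we use a Poincar\'e series. Let
\[b=\lceil V(k-4)\rceil,\qquad A(q)=q^{-n-b}\Phi_0(q)^{4-k},\]
and let $A^-$ be the sum of the negative powers of $q$ in $A$. Define
\[g=\sum_\gamma\bigl(q^b\Phi_0^{k-4}A^-\bigr)\big|_k\gamma=\Phi(z)^k\sum_\gamma\varepsilon_\gamma(z)A^-(q(\gamma z)),\]
where $\varepsilon_\gamma=\Phi^{-k}\cdot(q^b\Phi_0^{k-4})|_k\gamma$. Since $|q^b\Phi_0^{k-4}|\le|\Phi|^{k-4}$, we have
\begin{equation}\label{eps}
|\varepsilon_\gamma(z)|\le|\Phi(\gamma z)|^{-4}=e^{-4L(z)}(\im\gamma z)^2.
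\end{equation}
The Eisenstein series $\sum_\gamma(\im\gamma z)^2$ converges locally uniformly, equals $y^2+O(1/y)$ as $y\to\infty$, and tends to $0$ at the other cusps \cite[Chapter 3]{Iw}. Thus $g$ converges for either sign of $k$, lies in $M_k^\sharp$, and equals $q^{-n}+O(q^b)$. It follows that $I_k$ contains every integer greater than $-b$, and hence that
\begin{equation}\label{gap}
f_{k,n}=q^{-n}+O(q^b).
\end{equation}
So far no bound on $\kappa$ has been used.

For $r'<r$ and $q\notin\partial\Omega(r')$, the residue theorem gives
\begin{equation}\label{cauchy}
A^-(q)=\mathbf 1_{\Omega(r')}(q)A(q)+\frac1{2\pi i}\oint_{\partial\Omega(r')}\frac{A(\zeta)}{q-\zeta}\,d\zeta.
\end{equation}
We average over $r(1-1/D)<r'<r$. These contours sweep out a ring $\mathcal R$ on which
\[|A|=|w|^{-D}|\zeta|^{Vk-b}|\Phi_0|^4\ll r^{-D}.\]
By the coarea formula, the average of $\oint|F|\,|d\zeta|$ is $\frac Dr\iint_{\mathcal R}|Fw'|$ for any $F$. As $w'$ is bounded and $1/|q-\zeta|$ is integrable in area, we obtain
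\[A^-(q)=\mathbf 1_{\Omega(r)}(q)A(q)+O(Dr^{-D})\qquad(0<|q|<1).\]
With~\eqref{eps}, this shows that on any fixed compact subset of $\HH$,
\begin{equation}\label{gapprox}
\frac g{\Phi^k}=\sum_{\gamma z\in\Omega(r)}\varepsilon_\gamma(z)A(q(\gamma z))+O(Dr^{-D}).
\end{equation}
The term with $\gamma=\gamma_j$ is $m_j(z)$.

It remains to compare $g$ with $f_{k,n}$. Their difference lies in the space $\mathcal T_k$ of forms in $M_k^\sharp$ that are $O(q^b)$. If $k=h\ell+k'$ with $0\le k'<h$, then $\mathcal T_k=\Delta_\Gamma^\ell\mathcal T_{k'}$. So $\mathcal T_k$ has a basis $t_i=q^{o_i}+\cdots$, with distinct orders $b\le o_i\le Vk$, such that
\begin{equation}\label{top}
t_i/\Phi^k=O(1)\quad\text{on compact subsets of }\HH.
\end{equation}
There are at most $4V+1$ of these forms. We have
\begin{equation}\label{exact}
G=\sum_\gamma\varepsilon_\gamma(z)A^-(q(\gamma z))+\sum_ix_i\frac{t_i}{\Phi^k},
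\end{equation}
where the $x_i$ are determined by the vanishing of the coefficients of $q^{o_i}$ in $f_{k,n}$. This is a triangular system with ones on the diagonal.

On a small fixed circle about $q=0$, only the identity contributes to~\eqref{gapprox}, so $(g-q^{-n})/\Phi^k\ll Dr^{-D}$ there. The Taylor coefficients of $\Phi_0^k$ are polynomials in $k$, and $k\ll D$. Cauchy's inequality now shows that for $b\le m\le Vk$, the coefficient of $q^m$ is $O(D^C)$ in each $t_i$ and $O(D^Cr^{-D})$ in $g$. Hence $x_i\ll D^Cr^{-D}$, and the proposition follows.
\end{proof}

\section{Bounding the basis elements from below}\label{lower}

When no image of $z$ lies in $\Omega$, Proposition~\ref{approx} has no main term. We now show that its upper bound is nevertheless the true size of $G$.

\begin{prop}\label{L1}
We have $\iint_B\bigl|\log|G|-DU_\kappa\bigr|\,dx\,dy\ll\log D$.
\end{prop}

The idea is that $m_1$ occurs in $G$ with coefficient $1$ at one end of the path in Lemma~\ref{contour}(b), and with coefficient $0$ at the other. Since $G$ is holomorphic, this change forces the error term to be large somewhere. We make sense of the coefficient by variation of parameters.

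\begin{proof}
Let $\partial=D^{-1}\frac d{dz}$. For $i\le s$ the quotients $\partial^im_j/m_j$ are bounded on $B''$. Put
\[W=\det\bigl(\partial^im_j/m_j\bigr)_{0\le i<s,\ 1\le j\le s}.\]
This determinant is unchanged when all the $m_j$ are multiplied by $\Phi^k$, and
\begin{equation}\label{lambda}
\lambda_j:=\frac{\partial(\Phi^km_j)}{\Phi^km_j}=-\frac{\kappa c_j}{c_jz+d_j}-\frac{2\pi i\nu}{(c_jz+d_j)^2}.
\end{equation}
So $W$ is a polynomial of bounded degree divided by a fixed polynomial with real zeros, and $W=\prod_{i<j}(\lambda_j-\lambda_i)+O(1/D)$. The $\lambda_j$ are distinct functions, because $(\kappa,\nu)\ne(0,0)$ and the points $-d_j/c_j=\gamma_j^{-1}\infty$ are distinct. By compactness in $\kappa$ we get $\max_B|W|\asymp1$. Factoring the numerator, we find that
\begin{equation}\label{W}
|W|\gg D^{-C}\quad\text{on $B''$, outside $O(1)$ discs of radius $D^{-2}$.}
\end{equation}

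Define meromorphic functions $\alpha_1,\dots,\alpha_s$ and $E$ by
\begin{equation}\label{alpha}
\partial^iG=\sum_j\alpha_j\partial^im_j\quad(0\le i<s),\qquad
E=W\Bigl(\partial^sG-\sum_j\alpha_j\partial^sm_j\Bigr).
\end{equation}
By Cramer's rule, $E$ and the $W\alpha_jm_j$ are linear combinations of $G,\partial G,\dots,\partial^sG$ with bounded holomorphic coefficients. In particular $E$ is holomorphic, and for $z\in B'$ Cauchy's inequality gives
\begin{equation}\label{one}
|E(z)|+|(W\alpha_jm_j)(z)|\ll\max_{|z'-z|\le1/D}|G(z')|.
\end{equation}

Given $z\in B'$, let $\chi_j=1$ if $\gamma_jz\in\Omega(r)$, and $\chi_j=0$ otherwise. If $\gamma_jz'$ meets $\partial\Omega(r)$ for some $z'$ in the disc $|z'-z|\le1/D$, then $m_j\ll r^{-D}$ on that disc. So Proposition~\ref{approx} gives $G-\sum\chi_jm_j\ll D^Cr^{-D}$ on the whole disc. Replacing $G$ by this difference leaves $E$ unchanged and replaces $\alpha_j$ by $\alpha_j-\chi_j$. Therefore
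\begin{equation}\label{two}
|E(z)|+|(W(\alpha_j-\chi_j)m_j)(z)|\ll D^Cr^{-D}.
\end{equation}
Differentiating~\eqref{alpha} shows that $\sum_j(\partial\alpha_j)(\partial^im_j)$ is $0$ for $i\le s-2$ and is $E/W$ for $i=s-1$. Cramer's rule then gives
\begin{equation}\label{three}
|m_1\,\partial\alpha_1|\ll|E|/|W|^2.
\end{equation}

We claim that in the second range
\begin{equation}\label{Elower}
\max_B|R^DE|\gg D^{-C}.
\end{equation}
Take the path of Lemma~\ref{contour}(b) on which $|w|<R(1+1/D)$. It meets $O(D^2)$ squares of a grid of mesh $1/D$. Following the edges of these squares, and going around the discs in~\eqref{W}, we obtain a path in $B$ of length $O(D)$. It stays within $O(1/D)$ of the original path, and its ends have moved by $O(1/D)$. On the new path $|W|\gg D^{-C}$ and $|m_1|=|w|^{-D}\gg R^{-D}$.

At both ends $|w|\le2R/3$, and exactly one end lies in $\Omega$. By~\eqref{two}, $\alpha_1$ is $1+o(1)$ at that end and $o(1)$ at the other. Integrating~\eqref{three} along the path gives $1\ll D^CR^D\max_B|E|$, as claimed.

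A negative subharmonic function on a domain that is at least $-1$ at some point of a given compact set has bounded $L^1$ norm on every compact set. By~\eqref{two} and~\eqref{Elower}, it follows that in the second range
\begin{equation}\label{EL1}
\iint\bigl|\log|R^DE|\bigr|\,dx\,dy\ll\log D
\end{equation}
over any fixed compact subset of the interior of $B'$.

For $z$ in such a subset, let $G^*(z)$ be the maximum of $|G|$ within distance $2/D$ of $z$. Applying~\eqref{one} and~\eqref{two} at a point within $1/D$ of $z$ where~\eqref{W} holds, and using~\eqref{U}, we get
\[e^{DU_\kappa(z)}\ll D^C\bigl(G^*(z)+r^{-D}\bigr).\]
In the first range the term $r^{-D}$ may be dropped, since $e^{DU_\kappa}\ge r^{-3D/2}$. In the second range we have $|E|\ll G^*$ and $|R^DE|\ll D^C$, so the right side is $\ll D^CG^*/|R^DE|$. In either case, using~\eqref{EL1} in the second,
\begin{equation}\label{star}
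\iint\bigl(DU_\kappa-\log G^*\bigr)\,dx\,dy\le C\log D.
\end{equation}

Finally we pass from $G^*$ to $G$. For fixed $z$ and suitable $C$, the function
\[\psi(z')=DU_\kappa(z)+C\log D-\log|G(z')|\]
is nonnegative and superharmonic for $|z'-z|\le5/D$. Let $z^*$ be a point where $G^*(z)$ is attained. The disc of radius $1/D$ about $z$ lies in the disc of radius $3/D$ about $z^*$, so the mean of $\psi$ over the smaller disc is at most $9\psi(z^*)$. We integrate this inequality over $z$ in a neighborhood of $B$. Since $U_\kappa$ is Lipschitz, \eqref{star} gives the proposition.
\end{proof}

\section{Counting the zeros}\label{count}

We now prove Theorem~\ref{main}, beginning with part (a) for $|\kappa|\le\kappa_1$. The zeros and the measure $D\mu_\kappa$ both have total mass $D$, so we may assume that $\varphi$ vanishes near $\infty$. On $X\setminus\{\infty\}$ the function $\log|G|$ is subharmonic, and its Laplacian consists of masses $2\pi v_P(f_{k,n})$ at the points $P$. Hence
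\[\sum_{P\ne\infty}v_P(f_{k,n})\varphi(P)-D\int\varphi\,d\mu_\kappa=\frac1{2\pi}\int_X\bigl(\log|G|-DU_\kappa\bigr)\Delta\varphi.\]
The support of $\Delta\varphi$ is compact in $Y$. Choosing $B$ to cover it, we obtain (a) from Proposition~\ref{L1}.

For part (b), let $\mathcal D_1\subset\mathcal D_2\subset\mathcal D_3\subset B$ be concentric open discs of radii $\delta$, $2\delta$, and $3\delta$, with $U_\kappa$ harmonic on $\mathcal D_3$. By a covering argument it suffices to show that $G$ has $O_\delta(1)$ zeros in $\mathcal D_1$. By~\eqref{U}, $U_\kappa$ agrees on an open subset of $\mathcal D_3$, and hence on all of $\mathcal D_3$, with one of the harmonic functions
\begin{equation}\label{list}
-\log r,\ u_1,\ \dots,\ u_s.
\end{equation}
No difference of two of these is constant, by~\eqref{lambda} and because $w$ is not constant. So if such a difference is nonnegative on a disc of fixed radius in $B''$, then it is $\gg1$ at the center, by Harnack's inequality and compactness in $\kappa$.

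Suppose first that $U_\kappa=u_j$ on $\mathcal D_3$, and let $z\in\mathcal D_1$. Then $u_j(z)\ge-\log r+c'$ for a fixed $c'>0$. Consider $i\ne j$ with $\gamma_iz\in\Omega(r)$. Either $u_i(z)\le-\log r+c'/2$, or $\gamma_i$ maps a disc of fixed radius about $z$ into $\Omega(r)$, and then $u_i\le u_j$ on that disc. In both cases $u_j(z)-u_i(z)\gg1$. Proposition~\ref{approx} now gives
\begin{equation}\label{dominant}
G=m_j(1+o(1))\quad\text{on }\mathcal D_1,
\end{equation}
so for large $D$ there are no zeros in $\mathcal D_1$.

Suppose next that $U_\kappa=-\log r$ on $\mathcal D_3$. We are then in the second range, and no image of $\mathcal D_3$ meets $\Omega$. So for $z\in\mathcal D_2$ all the points $q(\gamma z)$ are at distance $\gg1$ from $\Omega$. We will approximate $f_{k,n}$ by a meromorphic modular form with boundedly many zeros.

Let $p$ be the monic polynomial with the same zeros as $w'$ in $|q|<\rho_1$. Since $w'(0)=1$, Jensen's formula bounds its degree. The function $w'/p$ is bounded on $|q|\le\rho_2$, has no zeros in $|q|<\rho_1$, and has modulus at least $1$ at $0$. By Harnack's inequality, $p/w'$ is bounded on a fixed neighborhood of $\{|q|\le\rho\}$.

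For $F$ holomorphic on $\Omega\setminus\{0\}$, put
\[\Lambda(F)=\frac1{2\pi i}\oint_{\partial\Omega(r')}A(\zeta)F(\zeta)\,d\zeta,\]
which is independent of $r'<R$. Averaging as before gives $\Lambda(F)\ll DR^{-D}\sup_{\mathcal R}|F|$. We have $A'/A=-D\omega+\beta$, where $\omega=w'/w$ and $\beta=(Vk-b)/\zeta+4\Phi_0'/\Phi_0$. Integration by parts gives $\Lambda(\omega F)=D^{-1}\Lambda(F'+\beta F)$, and so
\[\Lambda(\omega^{2J}F)=D^{-1}\Lambda\Bigl(\omega^{2J-2}\bigl((2J-1)\omega'F+\omega F'+\omega\beta F\bigr)\Bigr).\]
Fix a large integer $J$ and iterate this $J$ times, starting from $F=(p/\omega)^{2J}/(q-\zeta)$. For $q$ at distance $\gg1$ from $\Omega$, formula~\eqref{cauchy} yields
\begin{align*}
p(q)^{2J}A^-(q)&=\Lambda\left(\frac{p(q)^{2J}-p(\zeta)^{2J}}{q-\zeta}\right)+\Lambda\left(\frac{p(\zeta)^{2J}}{q-\zeta}\right)\\
&=p_1(q)+O_J(D^{1-J}R^{-D}),
\end{align*}
where $p_1$ is a polynomial.

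Let $H$ be the right side of~\eqref{exact} with $A^-$ replaced by $p_1/p^{2J}$. This rational function is bounded near $q=0$ and near $|q|=1$. By~\eqref{eps}, $\Phi^kH$ is a meromorphic modular form of weight $k$ with $O_J(1)$ poles in $Y$, counted with multiplicity. It has order at least $V(k-4)$ at $\infty$ and is holomorphic at the other cusps. By the valence formula, it either vanishes identically or has $O_J(1)$ zeros in $Y$.

Put $\Pi(z)=\prod_{j\le s}p(q(\gamma_jz))^{2J}$. For all other cosets $|p(q(\gamma z))|\gg1$. Thus $\Pi H$ is holomorphic on $\mathcal D_2$, and there
\begin{equation}\label{rouche}
R^D\Pi G=R^D\Pi H+O_J(D^{1-J}).
\end{equation}
By Propositions~\ref{approx} and~\ref{L1}, $|R^DG|$ is at most $D^C$ on $\mathcal D_2$ and at least $D^{-C}$ on half of $\mathcal D_1$, with $C$ independent of $J$. Also $\Pi$ is bounded, has $O_J(1)$ zeros in $\mathcal D_2$, and is $\gg_J1$ on two thirds of $\mathcal D_1$. If $J>C+1$, it follows that $R^D\Pi H$ is $O_J(D^C)$ on $\mathcal D_2$, is $\gg_JD^{-C}$ at a point of $\mathcal D_1$, and has $O_J(1)$ zeros in $\mathcal D_2$.

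Divide out these zeros by a Blaschke product and apply Harnack's inequality. This gives a concentric circle, of radius between $\delta$ and $3\delta/2$, on which $|R^D\Pi H|\gg_JD^{-C'}$, where $C'\ge C$ depends only on $C$. Choose $J>C'+1$. By~\eqref{rouche} and Rouch\'e's theorem, $G$ has $O(1)$ zeros in $\mathcal D_1$. This proves (b) for $|\kappa|\le\kappa_1$.

It remains to treat large $|\kappa|$. Choose $\epsilon$ so small that $\{|q|<2\epsilon\}$ embeds in $X$ as a neighborhood of $\infty$, misses $K$, and has $\varphi$ constant on it. By Lemma~\ref{contour}(c), $\mu_\kappa$ is supported in this neighborhood for large $|\kappa|$. Both parts of the theorem will follow if only $O(1)$ zeros lie outside it.

Since $q^{Vh}$ is not a modular form, we may write
\begin{equation}\label{ei}
q\Phi_0'/\Phi_0=\sum_{i\ge a}e_iq^i,\qquad a\ge1,\quad e_a\ne0.
\end{equation}
Let $A=\sum_{j\le n+b}A_jq^{-j}$. Logarithmic differentiation gives
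\[(j-n-b)A_j=(k-4)\sum_{i\ge a}e_iA_{j+i}.\]
Choose $0<\tau\le\epsilon/8$ with $\sum_{i>a}|e_i|\tau^{i-a}\le|e_a|/3$. For large $|\kappa|$ we have $(n+b)/|k-4|\le|e_a|\tau^a/3$, and then
\[|A_{j+a}|\tau^{-j-a}\le\tfrac23\max_{i\ge1}|A_i|\tau^{-i}\qquad(j\ge1).\]
So the maximum on the right is attained at some $i\le a$.

Let $M(t)$ be the maximum of $|G|$ on $|q|=t$. By~\eqref{gap}, the function $f_{k,n}/(q^b\Phi_0^{k-4})$ has principal part $A^-$, and its modulus is comparable to $|G|$ on fixed circles. By Cauchy's inequality, $A_1,\dots,A_a$ are $O(M(\epsilon/2))$, and so is the regular part of this function on $|q|=\epsilon/4$. By the previous paragraph, the same bound holds for $A^-$ on that circle. Thus $M(\epsilon/4)\ll M(\epsilon/2)$.

Now $\log(M(\epsilon/4)/|G|)$ is a nonnegative superharmonic function on $X\setminus\{|q|\le\epsilon/4\}$, and it is $O(1)$ at a point with $|q|=\epsilon/2$. It dominates the Green potential of the zeros of $f_{k,n}$. The Green function of this surface has a positive lower bound when both points lie in the compact set $X\setminus\{|q|<\epsilon/2\}$, so that set contains $O(1)$ zeros. This completes the proof of Theorem~\ref{main}. \qed

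\section{Controlling the contour}\label{details}

Here we prove Lemma~\ref{contour}. We use one observation repeatedly: if the component of $\{|w|<r\}$ containing $0$ is relatively compact in the disc, then $r\le R$. Indeed, $w$ maps this component properly onto the disc of radius $r$, and the degree is one because $w$ has a single simple zero.

As $\kappa\to0$ we have $w\to q$ locally uniformly. So for small $|\kappa|$ we have $|w|>r^{3/4}$ on $|q|=r^{1/2}$ and $|w|<r^{3/2}$ on $|q|\le r^2$. This gives (a).

For (b), the inverse function theorem provides $c_0\in(0,1)$ such that $R\ge c_0$ and $y>1$ on $\Omega(c_0)$. We first show that there is $y_0\in(0,1)$ such that the hyperbolic gradient satisfies
\begin{equation}\label{grad}
\bigl|\nabla\log|w|\bigr|\ge1\quad\text{whenever $y\le y_0$ and $c_0/2\le|w|\le2$.}
\end{equation}
The invariant function $L$ tends to $+\infty$ at every cusp other than $\infty$. Near $\infty$ it equals $-2\pi Vy+\frac12\log y+\log|\Phi_0|$, whose gradient has length $2\pi Vy+O(1)$. Hence $|\nabla L|\to\infty$ uniformly as $L\to-\infty$. Now
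\[\log|w|=\kappa L-2\pi\nu y-\frac\kappa2\log y.\]
If the left side is bounded and $y\to0$, then $L=\frac12\log y+O(1)\to-\infty$, since $|\kappa|\ge\kappa_0$. The last two terms have bounded gradient, and~\eqref{grad} follows.

Put $T=\log(4/c_0)$. By~\eqref{grad}, a gradient line of $\log|w|$ on which $c_0/2\le|w|\le2$ has hyperbolic length at most $T$ in the region $y\le y_0$. The curves in $\Omega$ corresponding to radii of the $w$-disc are gradient lines issuing from $\Omega(c_0)$. Therefore $y\ge y_1:=y_0e^{-T}$ on $\Omega$, and we may take $\rho=e^{-2\pi y_1}$.

Let $R<r\le2$. The component of $\{|w|<r\}$ containing $0$ is not relatively compact, so it contains a path from $q=0$ to the height $y_1e^{-2T}$. We stop the path when it first reaches that height. If $|w|>R/2$ there, we continue down the gradient line until $|w|=R/2$. This takes hyperbolic length at most $T$, so the height stays between $y_1e^{-3T}$ and $y_1e^{-T}$, and the endpoint is outside $\Omega$. Now discard the part of the path before its last visit to the closure of $\Omega(R/2)$. What remains has the required values of $|w|$ and lies in a fixed closed annulus in the punctured $q$-disc.

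To lift the path to a fixed compact subset of $\HH$, we must bound its winding. Let $I$ be the intersection of the annulus with the positive real axis. The functions $\log|w_\kappa|-\log r$ lie in a compact family of nonconstant analytic functions near $I$, so they have boundedly many zeros on $I$. Thus $I\cap\{|w|<r\}$ consists of boundedly many intervals. Whenever the path meets one of them, we replace its course up to the last visit to that interval by a segment of the interval. The new path has boundedly many pieces, each lying in $I$ or avoiding $I$ except at its ends. A lift therefore has bounded real part, which proves (b).

For (c), we may assume that the series~\eqref{ei} has no zeros in $0<|q|\le\epsilon$. The inverse of $w$ begins $w-\kappa(e_a/a)w^{a+1}$ and is bounded by $1$. So $|\kappa e_a/a|R^{a+1}\le1$, and $R\to0$ as $|\kappa|\to\infty$. Koebe's growth theorem gives $|q|\le2R$ on $\Omega(R/2)$. For large $|\kappa|$ we have $2R<\epsilon/4$, and $|qw'/w|\ge1$ on $\epsilon/4\le|q|\le\epsilon$. Along a radius from $|w|=R/2$ to $|w|=R$, the total variation of $\log w$ is $\log2<\log4$. The corresponding curve in $\Omega$ therefore cannot cross this annulus, and (c) follows.

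For (d), let $\kappa'\to\kappa$. If $r<R_\kappa$, then $|w_{\kappa'}|\to r$ on the Jordan curve $\partial\Omega(r)$ belonging to $\kappa$, so $\liminf R_{\kappa'}\ge r$. The inverses of the $w_{\kappa'}$ form a normal family, and any limit is an inverse of $w_\kappa$ with values in the disc. Hence $R_{\kappa'}\to R_\kappa$ and the inverses converge locally uniformly. It follows that $\mathbf 1_\Omega\log(R/|w|)$ is continuous in $\kappa$ at each $q\ne0$. By (a) and (b), a fixed finite set of cosets determines $U_{\kappa'}$ on any compact subset of $\HH$, so $U_{\kappa'}\to U_\kappa$ boundedly there. Thus $\int\varphi\,d\mu_{\kappa'}\to\int\varphi\,d\mu_\kappa$ for the test functions of Theorem~\ref{main}, and these are dense in $C(X)$. \qed

\section{Consequences and extensions of Theorem \texorpdfstring{\ref{main}}{1}}\label{ext}

We first prove Theorem~\ref{alg}. Like Kohnen~\cite{Ko}, we use Galois conjugation and Schneider's theorem~\cite{Sch}, which says that if $z\in\HH$ and $j(z)$ are both algebraic, then $z$ is imaginary quadratic. We also use the theorem of Duke~\cite{Du}, extended to all discriminants by Clozel and Ullmo~\cite{CU}, that the CM points of discriminant $-m$ become equidistributed in $\SL_2(\Z)\backslash\HH$ as $m\to\infty$. In particular, the number of them in any fixed disc tends to infinity.

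\begin{proof}[Proof of Theorem~\ref{alg}]
The space $M_k^\sharp$ is the union of the spaces $\Delta_\Gamma^{-\ell}M_{k+h\ell}(\Gamma_0(N))$, each of which has a basis with rational coefficients. So $f_{k,n}$ has rational coefficients, and $f_{k,n}^{12}/\eta^{24k}$ is a rational function on $X_0(N)$ defined over $\Q$. The values of $j$ at the zeros of $f_{k,n}$ in $\HH$ therefore form a Galois stable set of algebraic numbers. If one zero is algebraic, it is a CM point, of discriminant $-m$ say. As the singular moduli of discriminant $-m$ are conjugate, every CM point of that discriminant is then $\SL_2(\Z)$-equivalent to a zero.

Suppose that this happens for a sequence of basis elements with $m\to\infty$; then $D\to\infty$ as well. Let $\mathcal D$ be a closed disc inside the standard fundamental domain of $\SL_2(\Z)$. Let $\sigma$ run over representatives of $\Gamma_0(N)\backslash\SL_2(\Z)$, and let $B$ contain every $\sigma\mathcal D$. We claim that after passing to a subsequence and shrinking $\mathcal D$, the images of the $\sigma\mathcal D$ stay a fixed distance from $S_\kappa$.

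If $|\kappa|\to\infty$, this follows from Lemma~\ref{contour}(c). Otherwise we may assume that $\kappa$ stays in one of the two ranges and that $\kappa$ and $r$ converge. The functions~\eqref{list} then converge to distinct harmonic functions. The set where two of the limits agree is closed and nowhere dense, so we may shrink $\mathcal D$ until every $\sigma\mathcal D$ avoids it. By~\eqref{U}, $U_\kappa$ is eventually harmonic inside each $\sigma\mathcal D$, and halving the radius proves the claim.

By Theorem~\ref{main}(b), the sets $\sigma\mathcal D$ contain boundedly many zeros. So $\mathcal D$ contains boundedly many CM points of discriminant $-m$, contrary to Duke's theorem. Only finitely many discriminants can occur, and each accounts for finitely many points of $Y$.
\end{proof}

Next, we ask whether a condition $n\ge C|k|$, like those in~\cite{DJ, GJ, HJ}, keeps the zeros near the lower boundary of the Ford domain. Let $\mathcal L$ be the image of that boundary in $Y$.

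\begin{thm}\label{cusps}
If $\Gamma$ has one cusp, there is a constant $C$ such that for every $\delta>0$, all zeros of $f_{k,n}$ in $Y$ lie within $\delta$ of $\mathcal L$ when $n\ge C|k|$ and $n$ is large enough. If $\Gamma$ has more than one cusp, then along every sequence with $D\to\infty$ and $k/D\to\kappa\in\R\setminus\{0\}$, a positive proportion of the zeros lie in a fixed compact subset of $Y\setminus\mathcal L$.
\end{thm}

\begin{proof}
Suppose that there is one cusp. Choose a horizontal line above the lower boundary, and a rectangle $B$ whose interior contains the part of the Ford domain on or below that line. For large $C$ we are in the first range, and $2\pi\nu y+\frac\kappa2\log y$ is strictly increasing over the heights that occur in $\Omega(r)$. By~\eqref{u}, the maximum in~\eqref{U} is then attained at the highest image of $z$, whose coset is unique off $\mathcal L$. So~\eqref{dominant} excludes zeros in this part of the domain at distance more than $\delta$ from $\mathcal L$. It also gives $q^nf_{k,n}=1+o(1)$ on the line, and hence above it by the maximum principle.

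If there is another cusp and $\kappa\ne0$, then $U_\kappa$ is constant near that cusp and unbounded near $\infty$. So it cannot be harmonic on the connected dense open set $Y\setminus\mathcal L$. Thus $\mu_\kappa(Y\setminus\mathcal L)>0$, and we apply Theorem~\ref{main}(a) and Lemma~\ref{contour}(d).
\end{proof}

So for $\Gamma_0(N)$ with $N>1$, no linear condition on $n$ puts all of the zeros on the lower boundary. In level $2$ we can say how many lie exactly on it. Here $V=\frac14$, the set $\mathcal L$ is the image of the arc $z(\theta)=-\frac12+\frac12e^{i\theta}$ with $0<\theta\le\frac\pi2$, and $\Phi^4=\eta(2z)^{16}/\eta(z)^8$ is the weight $4$ Eisenstein series used in~\cite{GJ}.

\begin{thm}\label{level2}
Let $\Gamma=\Gamma_0(2)$, let $\lambda\ge0$, and put $\Psi(z)=|\Phi(z)|^4e^{-8\pi\lambda y}$. There is a unique $\theta_\lambda\in(0,\frac\pi2)$ with
\[\Psi(z(\theta_\lambda))=\max_{y>0}\Psi\left(-\tfrac12+iy\right).\]
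If $k\to\infty$ and $n/k\to\lambda$ with $n\ge0$, then the number of zeros of $f_{k,n}$ on the lower boundary is
\[\frac k4-\frac{k\theta_\lambda}{2\pi}+n\cos\theta_\lambda+o(k).\]
\end{thm}

Numerically $\theta_0\approx1.226$, so only about $22$ percent of the zeros of $f_{k,0}$ lie on the arc. In level one all of them do~\cite{DJ}.

\begin{proof}
Let $\kappa=1/(\lambda+\frac14)$, so that $\Psi=|w|^{4/\kappa}$. We first find $R$. We have
\[q\Phi_0'/\Phi_0=2\sum_{m\ge1}\bigl(\sigma_1(m)-4\sigma_1(m/2)\bigr)q^m,\]
and the $m$th coefficient has sign $(-1)^{m-1}$. Hence the minimum of $|w|$ on $|q|=t$ is at $q=-t$. Also $qw'/w$ decreases from $1$ to $-\infty$ as $q$ goes from $0$ to $-1$, so $|w(-t)|$ has a unique maximum, at a point $t_*$ with $w'(-t_*)=0$. The observation at the start of Section~\ref{details} gives $R\ge|w(-t_*)|$. Equality holds, since otherwise $\Omega$ would contain the segment $[-t_*,0]$ and hence a critical point. Thus $R^{4/\kappa}$ is the maximum in the statement, and $(-t_*,0]\subset\Omega$.

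The gradient of $L$ vanishes at the elliptic point $z(\frac\pi2)$, which gives $qw'/w=\nu+\kappa/2\pi>0$ there. So $z(\frac\pi2)\in\Omega$.

Now put $t=\cot(\theta/2)\ge1$ and $\vartheta(t)=\sum_{m\in\Z}e^{-\pi m^2t}$. Then $z(\theta)=-1/(1+it)$, and the theta transformation formula gives
\[|\Phi(z(\theta))|=\tfrac14\sqrt{1+t^2}\,\vartheta(t)^2.\]
The function $-t\vartheta'/\vartheta$ equals $\frac14$ at $t=1$. It decreases for $t\ge1$, since its logarithmic derivative is at most $1-\pi+|\vartheta'(1)|<0$. As $t/(1+t^2)\ge1/(2t)$, we see that $|\Phi(z(\theta))|$ increases strictly to infinity with $t$. So $\Psi(z(\theta))$ is strictly decreasing in $\theta$. It follows that $\theta_\lambda$ exists and is unique, and that $z(\theta)\in\Omega$ exactly when $\theta>\theta_\lambda$.

Since $\kappa>0$ and $\nu\ge0$, the value $u_\gamma(z)$ increases with $\im\gamma z$. For $\theta<\frac\pi2$, the highest images of $z=z(\theta)$ are exactly $z$ and $z/(2z+1)=-\bar z$. If $\theta<\theta_\lambda$, every image therefore has $|w|>R$, and $U_\kappa$ is constant near $z$. If $\theta_\lambda<\theta<\frac\pi2$, both highest images lie in $\Omega$, and $U_\kappa$ is locally the maximum of their two terms. Adding these terms as in~\cite{GJ}, we get from Proposition~\ref{approx}
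\[e^{ik\theta/2}e^{-\pi n\sin\theta}f_{k,n}(z(\theta))=2(-1)^n\cos\left(\frac{k\theta}2-\pi n\cos\theta\right)+o(1),\]
uniformly on compact subintervals of $(\theta_\lambda,\frac\pi2)$. The left side is real, so counting sign changes gives at least the stated number of zeros.

The same two terms show that $\mu_\kappa$ has density $\kappa/2\pi+\nu\sin\theta$ with respect to $d\theta$ on $(\theta_\lambda,\frac\pi2)$. It gives no mass to the rest of the arc. Applying Theorem~\ref{main}(a) and Lemma~\ref{contour}(d) to the closure of $\mathcal L$ gives the matching upper bound.
\end{proof}

Finally, we remove assumption (H) for most weights, so that arbitrary noncongruence and nonarithmetic groups are allowed.

\begin{thm}\label{general}
Let $\Gamma$ be as in Section~\ref{defs}, without assumption \textup{(H)}, and let $\epsilon>0$. There is a set of even weights, of lower density at least $1-\epsilon$, such that Theorem~\ref{main} holds for these weights and all $n$. The implied constants also depend on $\epsilon$.
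\end{thm}

\begin{proof}
Let $h>0$ be even and divisible by twice the order of every elliptic point. Forms of weight $h$ are sections of a line bundle of degree $Vh$ on $X$. Every line bundle of degree zero comes from a unitary character of $\pi_1(X)$, which is a quotient of $\Gamma$. So there is a form $\Delta_\Gamma$ as in (H), but with a unitary character $\chi$. We define $\Phi$ from it as before; it is a power of the generalized eta function of Goldstein~\cite{Go}. The triviality of $\chi$ was used in the proof of Theorem~\ref{main} only to obtain~\eqref{top}.

Now $\Delta_\Gamma^{-\ell}\mathcal T_k$ consists of forms of weight $k'$ and character $\chi^{-\ell}$. For a unitary character $\xi$ and an integer $o$ with $V(k'-4)\le o\le Vk'+1$, consider the forms of weight $k'$ and character $\xi$ that are holomorphic off $\infty$ and are $O(q^o)$. Identify the torus of characters with the Jacobian of $X$. By the semicontinuity theorem, the locus where this space has at least a given dimension is a closed analytic set.

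The closure $\mathcal G$ of the group generated by $\chi$ is a finite union of translates of a real subtorus. A closed analytic subset of such a translate is either all of it or a null set. So the finitely many dimensions above are locally constant on an open subset of $\mathcal G$ of full measure. There the spaces vary continuously with $\xi$, and forms with leading coefficient $1$ and each possible order can be chosen continuously near each point. Hence~\eqref{top} holds uniformly while $\chi^{-\ell}$ lies in a compact part of this open set. Choose a compact part whose interior has measure greater than $1-\epsilon$. Since the powers of $\chi$ are equidistributed in $\mathcal G$, the theorem follows.
\end{proof}

We do not know whether the exceptional weights in Theorem~\ref{general} can be removed for every subgroup of finite index in $\SL_2(\Z)$. Our proof of Theorem~\ref{alg} is ineffective, and it remains open to list the algebraic zeros, even in level one.

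\end{document}
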